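\documentclass[aps,prd,preprint,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\orb}{\mathbf{T^6}/(\mathbf{Z}_2\times\mathbf{Z}_2)}

\begin{document}

\title{Tadpole Bounds on the Flux Parameter Spaces in Type II Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the supersymmetric vacua of the factorized Type IIB toroidal orientifold with arbitrary anisotropic RR, NSNS, non-geometric and S-dual fluxes. They include the mirrors of the Type IIA vacua with metric fluxes. From the Bianchi identities and the invariance of the D3-brane tadpole under axion shifts, we prove the sharp bound $V_0\le 3\tau/(32\,s\,t_1t_2t_3)$, where $V_0$ is the vacuum energy and $\tau$ is the tension of the flux-induced charges. Thus $\tau\ge0$ in Minkowski vacua, which proves a conjecture of Chen, Hu, Li and Nanopoulos. If only D3- and D7-brane charges are induced, the four tensions split into two pairs with non-negative sums. It follows that no choice of fluxes gives a chiral supersymmetric Minkowski model of factorizable D-branes on $\mathbf{T^6}$. However, one tadpole in each pair can be arbitrarily negative. On $\orb$ with even fluxes, this gives infinitely many inequivalent Minkowski vacua with three Pati-Salam families, no chiral exotic particles and no Freed-Witten anomaly. If the fluxes are instead multiples of eight, the Freed-Witten condition forces all the flux tadpoles to vanish.
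\end{abstract}

\maketitle

\section{Introduction}

A realistic Type II vacuum needs chiral D-branes for the Standard Model (SM) and fluxes for the moduli. These two ingredients compete for the same Ramond-Ramond (RR) charge, since supersymmetric three-form fluxes act as D3-branes~\cite{GKP,KST,CU}. Metric, non-geometric and S-dual fluxes~\cite{CFI,STW,ACFI} can also act with the opposite sign. They then relax the RR tadpole cancellation conditions and leave room for more D-branes.

Chen, Li and Nanopoulos~\cite{CLN}, building on Ref.~\cite{CLLN}, used this mechanism to exhibit infinite series of supersymmetric Pati-Salam models on $\mathbf{T^6}$ orientifolds. Their Type IIA models are AdS vacua which approach Minkowski space at large flux. Their Type IIB models are Minkowski vacua with relaxed D7-brane tadpoles, in which the Freed-Witten anomaly is set aside. A version without this anomaly was proposed in Ref.~\cite{CLN2}.

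These Type IIB models rely on the Bianchi identities of Ref.~\cite{ACFI}, which were later found to be incomplete~\cite{ACR}. Chen, Hu, Li and Nanopoulos~\cite{CHLN} searched again with the corrected identities and found no replacement. They conjectured that, in a generic supersymmetric Minkowski vacuum, at least one flux contribution to the D3-brane and seven-brane tadpoles is positive. They checked this for a simplified ansatz with equal complex structure moduli. Positive contributions were also found in the Minkowski examples of Ref.~\cite{CFI} and argued for on general grounds in Ref.~\cite{Pl}, while both signs occur under the weaker identities~\cite{ACFI,GW}. To our knowledge the conjecture has remained open, and so has the existence of an infinite series of three-family Minkowski models with the corrected identities.

In this paper we address both questions, with no isotropy ansatz and no genericity assumption. Besides the identities of Ref.~\cite{ACR}, we require only that the D3-brane tadpole be invariant under shifts of the RR four-form axions. This condition is not listed in Ref.~\cite{CHLN}, but without it the D3-brane tadpole is not well defined. It is known from maximal supergravity~\cite{AMNR,DGR}.

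First, we prove a sharp upper bound on the energy of every supersymmetric vacuum in terms of the tension of the flux-induced charges. For Minkowski vacua this is the conjecture. For AdS vacua it shows that a fixed model with relaxed tadpoles can approach Minkowski space only at zero gauge coupling.

Second, we determine which D3- and D7-brane tadpoles occur in Minkowski vacua. The answer excludes every chiral model of factorizable D-branes on $\mathbf{T^6}$, so the Type IIB models of Ref.~\cite{CLN} cannot be repaired by changing the fluxes. It also shows that a partial relaxation is possible. We use this to embed the local Pati-Salam model of Refs.~\cite{CIM,MS} in an infinite series of Minkowski vacua on $\orb$. Unlike the series in Ref.~\cite{CLN}, these satisfy the corrected identities and the Freed-Witten condition, and they have no chiral exotic particles. They require even rather than eightfold flux quantization, and we show that this cannot be avoided.

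The plan is as follows. Section II collects the consistency conditions. The bound is proved in Section III, and the Minkowski tadpoles are determined in Section IV. Section V treats the D-brane models, and Section VI contains the discussion and conclusions.

\section{Flux Model Building on Type IIB Orientifold}

We consider the O3 orientifold of $\mathbf{T^2}\times\mathbf{T^2}\times\mathbf{T^2}$ with $\mathbf{Z}_2\times\mathbf{Z}_2$ invariant fluxes, and its $\mathbf{Z}_2\times\mathbf{Z}_2$ orbifold. The moduli $S$, $T_a$ and $U_l$ are $i$ times those of Ref.~\cite{CLN}, so their imaginary parts $s$, $t_a$ and $u_l$ are positive. We also write $T_0=S$, $t_0=s$ and $u=u_1u_2u_3$. The indices $X,Y$ run over $0,1,2,3$, and $(a,b,c)$ and $(i,j,k)$ are permutations of $(1,2,3)$.

Let us call a polynomial in $U_1,U_2,U_3$ a {\it cube} if it has degree at most one in each variable. The K\"ahler potential and superpotential are~\cite{ACFI}
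\begin{equation}
{\cal K}=-\ln\left(128\,s\,t_1t_2t_3\,u\right),\qquad
\cW=F+SH+\sum_a T_a\,(Q^a+SP^a),
\label{W}
\end{equation}
where $F$, $H$, $Q^a$ and $P^a$ are real cubes whose 64 coefficients are the fluxes. The cube $Q^a$ collects the components $Q^{mn}_p$ with $p$ on the $a$-th two-torus, the upper indices being lowered with the epsilon symbols of the other two. The same holds for $P^a$. The Type IIA models with RR, NSNS and metric fluxes are mirror to special cases with $P^a=0$.

For a function $K(U,U')$ which is a cube in both arguments, we define the contraction on the $l$-th two-torus by
\begin{equation}
\ep_lK=\frac{K-K|_{U_l\leftrightarrow U_l'}}{U_l'-U_l}.
\end{equation}
With $\Phi\otimes\Psi=\Phi(U)\Psi(U')$, two cubes then have the brackets
\begin{equation}
\langle\Phi,\Psi\rangle=\ep_1\ep_2\ep_3(\Phi\otimes\Psi),\qquad
(\Phi,\Psi)_k=\ep_i\ep_j(\Phi\otimes\Psi)\big|_{U_k'=U_k}.
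\end{equation}
The first is a number, antisymmetric in $\Phi$ and $\Psi$. The second is a quadratic polynomial in $U_k$, symmetric in $\Phi$ and $\Psi$. Both vanish if and only if $\ep_i\ep_j(\Phi\otimes\Psi)=0$.

\medskip
(1) {\it Bianchi Identities}

The identities of Ref.~\cite{ACR}, written out in components in Section II of Ref.~\cite{CHLN}, are
\begin{gather}
Q^{[mn}_pQ^{r]p}_l=P^{[mn}_pP^{r]p}_l=Q^{[mn}_pP^{r]p}_l=P^{[mn}_pQ^{r]p}_l=0,\label{T1}\\
Q^{mn}_pP^{pr}_l-P^{mn}_pQ^{pr}_l=0,\label{T2}\\
Q^{mn}_p\tilde H^{rlp}-P^{mn}_p\tilde F^{rlp}=Q^{rl}_p\tilde H^{mnp}-P^{rl}_p\tilde F^{mnp},\label{T3}
\end{gather}
where the tilde is the dual on $\mathbf{T^6}$. A shift of the RR four-form by a constant $C_4$ sends $F_3\to F_3+Q\cdot C_4$ and $H_3\to H_3+P\cdot C_4$. We require
\begin{equation}
\int_{\mathbf{T^6}}(F_3+Q\cdot C_4)\wedge(H_3+P\cdot C_4)=\int_{\mathbf{T^6}}F_3\wedge H_3
\quad\text{for all constant } C_4 .
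\label{T4}
\end{equation}
These equations lie in the $SO(6,6)$ multiplet of the D3-brane tadpole~\cite{AMNR,DGR}, whose other components are sourced by exotic branes~\cite{LRR}.

Let $K^{ab}=Q^a\otimes P^b-P^a\otimes Q^b$. For $\Phi\in\{Q^a,P^a\}$ and $\Psi\in\{Q^b,P^b\}$, the above conditions give
\begin{gather}
(\Phi,\Psi)_a=(\Phi,\Psi)_b=0,\qquad \langle\Phi,\Psi\rangle=0,\label{B1}\\
\ep_1K^{ab}=\ep_2K^{ab}=\ep_3K^{ab}=0,\label{B2}\\
(H,Q^a)_l=(F,P^a)_l\quad\text{for } l\neq a,\label{B3}\\
\langle Q^a,P^a\rangle=0,\qquad \langle H,Q^a\rangle=\langle F,P^a\rangle.\label{B4}
\end{gather}
Indeed, Eq.~(\ref{T1}) with two upper indices on the torus $c$ and $l$ on the torus $b$ reads $\ep_a\ep_c(\Phi\otimes\Psi)=0$. With its $a\leftrightarrow b$ partner, this is Eq.~(\ref{B1}). Equation~(\ref{T2}) reads $\ep_aK^{ab}=\ep_bK^{ab}=0$, and Eq.~(\ref{T3}) is Eq.~(\ref{B3}). Equation~(\ref{T4}) for the shifts of $T_a$ gives Eq.~(\ref{B4}).

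Finally, take $C_4=\omega_c\wedge\gamma$ in Eq.~(\ref{T4}), where $\omega_c$ is the volume form of the torus $c$ and $\gamma$ has one leg on each of the other tori. Up to fixed signs, $Q\cdot C_4=\omega_a\wedge(\gamma\cdot Q^a)+\omega_b\wedge(\gamma\cdot Q^b)$, where $\gamma\cdot Q^a$ is a one-form on the torus $c$. So the term quadratic in $\gamma$ is the bilinear form $\ep_cK^{ab}$ evaluated on $(\gamma,\gamma)$. This form is symmetric because $\ep_aK^{ab}=\ep_bK^{ab}=0$. Hence it vanishes, which completes Eq.~(\ref{B2}).

Equations~(\ref{B1})--(\ref{B4}) are invariant under $SL(2,\mathbf{R})$ acting on $S$ or on any $U_l$. Note that Eq.~(\ref{B2}) implies
\begin{equation}
K^{ab}(U,U')=K^{ab}(U',U).
\label{sym}
\end{equation}

\medskip
(2) {\it RR Tadpole Cancellation Conditions}

The flux-induced charges are~\cite{ACR,CHLN}
\begin{equation}
\cN_0=\tfrac12\langle F,H\rangle,\qquad
\cN_a(S)=\tfrac12\langle F+SH,\,Q^a+SP^a\rangle .
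\end{equation}
The coefficients of $1$, $S$ and $S^2$ in $\cN_a(S)$ are the D7, I7 and NS7 charges, and a $(p,q)$ seven-brane counts as $(p+qS)^2$. The corresponding tensions are
\begin{equation}
\tau_0=s\,\cN_0,\qquad
\tau_a=\tfrac12\,t_a\langle F+SH,\,Q^a+\bar SP^a\rangle,\qquad
\tau=\sum_X\tau_X .
\end{equation}
They are real by Eq.~(\ref{B4}). A stack $\alpha$ of $N_\alpha$ factorizable magnetized D-branes with wrapping numbers $(n^i,m^i)$ has the charges $d_0=n^1n^2n^3$ and $d_a=-n^am^bm^c$. If all the sources are D-branes and O-planes, the $\cN_a$ must be independent of $S$. Then $\tau_X=t_X\cN_X$, and
\begin{equation}
\sum_\alpha N_\alpha d^\alpha_X+\cN_X=O_X ,
\label{tad}
\end{equation}
where $O=(16,0,0,0)$ on $\mathbf{T^6}$~\cite{CHLN} and $O=(16,16,16,16)$ on $\orb$~\cite{MS}.

\medskip
(3) {\it Supersymmetry and Freed-Witten Conditions}

Let $\chi_i$ be the area of the $i$-th two-torus, so that $t_a=s\chi_b\chi_c$. Write $n^i+i\chi_im^i=\rho_ie^{i\theta_i}$ and $\rho=\rho_1\rho_2\rho_3$. A stack is supersymmetric if $\theta_1+\theta_2+\theta_3=0$ mod $2\pi$. The addition formulas then give
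\begin{equation}
t_id_i+t_jd_j=s\rho\sin^2\theta_k,\qquad t_0d_0+t_kd_k=s\rho\cos^2\theta_k .
\label{branepair}
\end{equation}
The $U(1)$ of the stack shifts the axion $\re T_X$ in proportion to $\delta_0=-m^1m^2m^3$ and $\delta_a=m^an^bn^c$. The Freed-Witten anomaly is absent if $\cW$ is invariant under this shift~\cite{CFI,VZ,ACR}:
\begin{equation}
\sum_X\delta_X\,\frac{\partial\cW}{\partial T_X}=0\quad\text{identically}.
\label{FW}
\end{equation}

\section{Supersymmetric Flux Vacua}

We shall show that, for any real fluxes obeying Eqs.~(\ref{B1})--(\ref{B4}), the energy $V_0=-3e^{\cal K}|\cW|^2$ of a supersymmetric vacuum satisfies
\begin{equation}
V_0\ \le\ \frac{3\,\tau}{32\,s\,t_1t_2t_3}.
\label{main}
\end{equation}

\subsection{Sum Rule}

Fix a vacuum. For a complex cube $\Phi$, let $\Phi_0$ be its value at the vacuum. Let $\Phi_l$, $\Phi_{\hat l}$ and $\Phi_{\hat0}$ be its values with $U_l$, with the other two $U$'s, and with all three $U$'s conjugated. Evaluating each contraction at $U_l'=\bar U_l$, we get
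\begin{equation}
8iu\,\langle\Phi,\Psi\rangle=\Phi_0\Psi_{\hat0}-\Phi_{\hat0}\Psi_0-\sum_l\left(\Phi_l\Psi_{\hat l}-\Phi_{\hat l}\Psi_l\right).
\label{sympl}
\end{equation}
Define $h_\nu=\Phi_\nu\Psi_{\hat\nu}+\Phi_{\hat\nu}\Psi_\nu$ for $\nu=0,1,2,3$. The value of $(\Phi,\Psi)_k$ at $U_k$ and its polarization at $(U_k,\bar U_k)$ are, up to non-zero universal factors,
\begin{equation}
\Phi_0\Psi_{\hat k}+\Phi_{\hat k}\Psi_0-\Phi_i\Psi_j-\Phi_j\Psi_i
\qquad\text{and}\qquad h_0+h_k-h_i-h_j .
\label{comps}
\end{equation}
Therefore
\begin{equation}
(\Phi,\Psi)_i=(\Phi,\Psi)_j=0\quad\Longrightarrow\quad h_0=h_k,\quad h_i=h_j .
\label{hh}
\end{equation}
The same conclusion holds for sums of such brackets.

With $S$ and $T_a$ at their vacuum values, we introduce the cubes
\begin{equation}
\begin{aligned}
A&=\cW(S,T,\cdot\,), & B^a&=-2it_a(Q^a+SP^a),\\
A'&=\cW(\bar S,T,\cdot\,), & C^a&=-2it_a(Q^a+\bar SP^a).
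\end{aligned}
\end{equation}
Let a star denote conjugation of the coefficients, so that $(\Phi^*)_\nu=\overline{\Phi_{\hat\nu}}$. Then $A^*=A'+\sum_aC^a$ and $(B^a)^*=-C^a$.

Since $\cW$ is affine in each modulus $z$, the condition $D_z\cW=0$ says that $\cW$ vanishes when $z$ alone is conjugated~\cite{AMNR}. We put $w=A_0$, $\mu_l=A_{\hat l}$ and $x_a=C^a_0$. Supersymmetry gives $A_l=0$, $A'_0=0$ and $B^a_0=-w$. The remaining components follow by conjugation:
\begin{gather}
B^a_{\hat\nu}=-\overline{C^a_\nu},\qquad C^a_{\hat\nu}=-\overline{B^a_\nu},\qquad A_{\hat0}=\sum_a\bar x_a,\nonumber\\
A'_{\hat0}=-2\bar w,\qquad A'_l=\bar\mu_l-\sum_aC^a_l,\qquad A'_{\hat l}=\sum_a\overline{B^a_l}.
\label{table}
\end{gather}

Equations~(\ref{B1}) and (\ref{B4}) give $\langle A,A'\rangle=-4i\tau_0$ and $\langle A,C^a\rangle=-4i\tau_a$. So $\langle A,A^*\rangle=-4i\tau$, and Eq.~(\ref{sympl}) becomes
\begin{equation}
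32\,u\,\tau=|w|^2+\sum_l|\mu_l|^2-\Big|\sum_ax_a\Big|^2 .
\label{sumrule}
\end{equation}
This extends the familiar expression of the D3-brane charge through the imaginary self-dual and anti-self-dual parts of $G_3$~\cite{GKP}. Our task is to control the negative term.

\subsection{Proof of the Bound}

The tensor $K^{ab}$ is proportional to $B^a\otimes C^b-C^a\otimes B^b$. Evaluating Eq.~(\ref{sym}) at the pair of points $(\nu,\hat\nu)$, we find
\begin{equation}
G^\nu_{ab}\equiv\re\big(B^a_\nu\overline{B^b_\nu}\big)=\re\big(C^a_\nu\overline{C^b_\nu}\big),
\qquad\text{and in particular}\qquad \re(x_a\bar x_b)=|w|^2 .
\label{xx}
\end{equation}
Thus Eq.~(\ref{sumrule}) can be written as
\begin{equation}
32\,u\,\tau+8|w|^2=\sum_k\left(|\mu_k|^2+|w|^2-|x_k|^2\right).
\label{sum2}
\end{equation}
Since $V_0=-3|w|^2/(128\,s\,t_1t_2t_3\,u)$, the bound (\ref{main}) says that the left side is non-negative. We shall prove that each of the three terms on the right is non-negative.

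We need two more relations. First, $\re h_\nu(B^a,C^b)=-2G^\nu_{ab}$, so Eqs.~(\ref{B1}) and (\ref{hh}) give
\begin{equation}
G^c_{ab}=|w|^2,\qquad G^a_{ab}=G^b_{ab}.
\label{GG}
\end{equation}
Second, $(A,C^k)_l-(A',B^k)_l$ is proportional to
\begin{equation*}
\Big(F+\sum_aT_aQ^a,\,P^k\Big)_l-\Big(H+\sum_aT_aP^a,\,Q^k\Big)_l .
\end{equation*}
This vanishes for $l\ne k$ by Eqs.~(\ref{B2}) and (\ref{B3}) and the symmetry of the bracket. With Eq.~(\ref{table}), the resulting relation $h_0=h_k$ is
\begin{equation*}
x_k\sum_a\bar x_a-|w|^2=2\,\re(\mu_kC^k_k)-\overline{C^k_k}\sum_aC^a_k-B^k_k\sum_a\overline{B^a_k}.
\end{equation*}
Taking the real part and using Eq.~(\ref{xx}), we obtain
\begin{equation}
|x_k|^2+|w|^2+2G^k_{ki}+2G^k_{kj}=|\mu_k|^2-|\bar\mu_k-C^k_k|^2-|B^k_k|^2\ \le\ |\mu_k|^2 .
\label{master}
\end{equation}
So it is enough to show, for each $k$, that either $|x_k|=|w|$ or $G^k_{ki}=G^k_{kj}=|w|^2$. We call $\dim{\rm span}(Q^a,P^a)$ the rank of the $a$-th doublet. There are four cases.

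\medskip
(1) {\it $w=0$.} We may assume $x_k\ne0$. Evaluating Eq.~(\ref{sym}) with one argument at the vacuum gives $x_kB^i+x_iB^k=0$. The ratio $x_i/x_k$ is imaginary by Eq.~(\ref{xx}), so $G^k_{ki}=0$. In the same way $G^k_{kj}=0$.

\medskip
In the other cases $w\ne0$. Then no doublet vanishes, because $B^a_0=-w$.

\medskip
(2) {\it The $k$-th doublet has rank one.} Then $Q^k+SP^k$ is a real cube times a real affine function of $S$. Hence $|C^k_0|=|B^k_0|$, that is, $|x_k|=|w|$.

\medskip
(3) {\it All three doublets have rank two.} Equation~(\ref{sym}) says $Q^a\wedge P^b=P^a\wedge Q^b$. Wedging with $Q^a$ and with $P^a$ shows that all the doublets span the same plane. By Eq.~(\ref{B1}), all three brackets $(\ ,\ )_l$ vanish on this plane. Equation~(\ref{hh}) then gives $G^l_{ab}=G^0_{ab}=|w|^2$ for every $l$.

\medskip
(4) {\it The $k$-th doublet has rank two, and another one, say the $j$-th, has rank one.} An $SL(2,\mathbf{R})$ rotation which fixes the vacuum value of $S$ multiplies $A$ and $B^a$ by one phase and $C^a$ by the opposite phase. We use it to set $P^j=0$.

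For $a=i,k$, the symmetry of $K^{aj}=-P^a\otimes Q^j$ gives $P^a=\gamma_aQ^j$ with $\gamma_a$ real. From $C^a-B^a=-4st_aP^a$ and $Q^j_0=w/(2it_j)$, we get
\begin{equation*}
x_a=-w\left(1-2i\gamma_a\,s\,t_a/t_j\right).
\end{equation*}
So Eq.~(\ref{xx}) requires $\gamma_i\gamma_k=0$. The $k$-th doublet has rank two, hence $\gamma_k\neq0$ and $P^i=0$.

Now the symmetry of $K^{ik}=Q^i\otimes P^k$ makes $Q^i$ proportional to $Q^j$. As $B^i_0=B^j_0\ne0$, we have $B^i=B^j$, and so $G^l_{ki}=G^l_{kj}$ for every $l$. Equation~(\ref{GG}) gives $G^k_{ki}=G^i_{ki}=G^i_{kj}=|w|^2$, and $G^k_{kj}$ has the same value.

\medskip
This completes the proof of Eq.~(\ref{main}). To see that the constant is optimal, take
\begin{equation}
\cW=U_1U_2U_3-U_1-U_2-U_3+2S-2\left(T_1U_2U_3+T_2U_1U_3+T_3U_1U_2\right).
\end{equation}
It obeys Eqs.~(\ref{B1})--(\ref{B4}) and has $\cN_X=-1$ for all $X$. There is a supersymmetric vacuum with all the moduli equal to $i$, where $w=4i$ and $\tau=-4$. Both sides of Eq.~(\ref{main}) equal $-3/8$, and equality persists for any multiple of these fluxes.

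\subsection{Minkowski and AdS Vacua}

For $V_0=0$, the bound gives $\tau\ge0$. Suppose that no tadpole receives a positive contribution, which means $\cN_0\le0$ and $\cN_a(S)\le0$ for all real $S$. Then every $\tau_X$ is non-positive, and it is zero only if $\cN_X$ vanishes identically. Thus, {\it in a supersymmetric Minkowski vacuum, either all the flux tadpoles vanish or at least one contribution is positive}. This is the conjecture of Ref.~\cite{CHLN}, for arbitrary $(p,q)$ seven-brane charges.

For AdS vacua with $\tau<0$, we get $|V_0|\ge3|\tau|/(32\,s\,t_1t_2t_3)$. Let the flux tadpoles and the ratios $t_a/s$ be fixed, as in Model TIIA-I of Ref.~\cite{CLN}. The gauge couplings scale as $g^{-2}\propto s$, so $|V_0|$ is bounded below by a constant times $g^6$. The coupling was found to vanish in the Minkowski limit of that model. We see that this must happen for every choice of fluxes, including the non-geometric and S-dual ones.

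\section{Tadpoles in the Minkowski Vacua}

From now on, we take $w=0$ and allow only D3- and D7-brane charges, so that $\langle H,P^a\rangle=\langle H,Q^a\rangle=\langle F,P^a\rangle=0$. We shall show that there is a $k$ with
\begin{equation}
\tau_0+\tau_k\ge0\qquad\text{and}\qquad\tau_i+\tau_j\ge0 .
\label{pairs}
\end{equation}
If at most one of $\cN_1,\cN_2,\cN_3$ is non-zero, this follows from $\tau\ge0$. We treat the other case in two steps.

\medskip
(1) {\it Two non-zero D7-brane tadpoles force $P^a=0$.}

Applying $\langle F,\cdot\,\rangle$ to the first argument of Eq.~(\ref{sym}), we obtain
\begin{equation}
\cN_aP^b+\cN_bP^a=0 .
\end{equation}
If all three $\cN_a$ are non-zero, the cubes $P^a/\cN_a$ are pairwise opposite, so they vanish. Otherwise let $\cN_1\cN_2\ne0$ and $\cN_3=0$. Then $P^3=0$ and $P^2=-\lambda P^1$ with $\lambda=\cN_2/\cN_1$. Suppose that $P\equiv P^1$ is not zero. Since $x_a=-4st_aP^a_0$, Eq.~(\ref{xx}) gives $P_0=0$.

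By Eq.~(\ref{sym}), $Q^2-\lambda Q^1$ is a multiple of $P$. A real shift of $S$ removes this multiple without changing the $\cN_X$. So we may take $Q^1=Q$ and $Q^2=\lambda Q$. Equations~(\ref{B1})--(\ref{B3}) now include
\begin{gather}
(P,P)_1=(P,P)_2=0,\qquad (Q,P)_l=0\ \ \text{for all } l,\label{s1}\\
(H,Q)_1=-(F,P)_1,\qquad (H,Q)_2=(F,P)_2 .\label{s2}
\end{gather}

The condition $(P,P)_1=0$ says that $P$ is a pencil of singular $2\times2$ matrices. Hence $P$ has a factor depending only on $U_2$ or only on $U_3$. Likewise it has one depending only on $U_1$ or only on $U_3$. In every case $P=\ell(U_3)\,\varphi(U_1,U_2)$ with real $\ell$ and $\varphi$. A non-zero real affine function has no zero in the upper half plane, so $P_0=0$ shows that $\varphi$ does not factorize. The rest of the argument is algebraic, and by real $GL(2)$ transformations of the $U_l$ we can set $P=\varphi=U_1-U_2$.

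Write any cube as $\Phi=(c_0+c_1U_3)\varphi+\Phi^{[0]}+U_3\Phi^{[1]}$, where the $\Phi^{[r]}(U_1,U_2)$ are symmetric. We identify a symmetric bilinear function with the quadratic polynomial which it defines on $U_1=U_2$. For such a function $q$, direct evaluation gives
\begin{gather*}
(\Phi,\varphi)_1=-(\Phi,\varphi)_2=\Phi^{[1]},\qquad (\Phi,\varphi)_3=2(c_0+c_1U_3),\\
(\Phi,q)_1+(\Phi,q)_2=q\,\partial\Phi^{[1]}-\Phi^{[1]}\partial q .
\end{gather*}
Thus Eq.~(\ref{s1}) makes $Q$ a symmetric function $q(U_1,U_2)$. The sum of the two equations in (\ref{s2}) is then $2F^{[1]}=H^{[1]}\partial q-q\,\partial H^{[1]}$.

Consequently $2\cN_1=-\ep_1\ep_2(F^{[1]}\otimes q)$ is proportional to the determinant of the coefficients of the three quadratics $H^{[1]}$, $q$ and $q$. It vanishes, contrary to our assumption. Hence $P=0$.

\medskip
(2) {\it Equation~(\ref{pairs}) holds whenever $P^a=0$.}

Put $Q^0=H$ and $B^X=-2it_XQ^X$. Then $B^X_0=B^X_{\hat0}=0$, $B^X_{\hat l}=-\overline{B^X_l}$ and $\bar\mu_l=\sum_XB^X_l$. Let $G^l_{XY}=\re(B^X_l\overline{B^Y_l})$. Their sum $G_{XY}=\sum_lG^l_{XY}$ is the real Gram matrix of the four vectors $(B^X_1,B^X_2,B^X_3)$. From $\langle A,B^X\rangle=-4i\tau_X$ and Eq.~(\ref{sympl}), we have
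\begin{equation}
32\,u\,\tau_X=\sum_l\mu_lB^X_l=\sum_YG_{XY}.
\label{gram}
\end{equation}

Give the label $k$ to the two pairs $\{0,k\}$ and $\{i,j\}$. If $\{X,Y\}$ has the label $k$, Eqs.~(\ref{B1}) and (\ref{B3}) say that $(B^X,B^Y)_i=(B^X,B^Y)_j=0$. By Eqs.~(\ref{comps}) and (\ref{hh}),
\begin{equation}
G^k_{XY}=0,\qquad G^i_{XY}=G^j_{XY},\qquad B^X_iB^Y_k+B^X_kB^Y_i=0 .
\end{equation}
Suppose that $G_{XY}=2G^i_{XY}\ne0$. Then $B^X_i$ and $B^X_j$ are non-zero, and the last equation gives
\begin{equation*}
0=G^k_{XY}=-|B^X_k|^2\,G^i_{XY}/|B^X_i|^2 .
\end{equation*}
So $B^X_k=0$, and the label $k$ is the position of the only zero in $(B^X_1,B^X_2,B^X_3)$. The same is true of $Y$.

Two pairs with different labels always share an index. Therefore all the non-zero off-diagonal entries of $G$ have the same label $k$, and $G$ consists of two $2\times2$ blocks. For each block, Eq.~(\ref{gram}) gives
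\begin{equation}
32\,u\,(\tau_X+\tau_Y)=\sum_l|B^X_l+B^Y_l|^2\ge0 ,
\end{equation}
which proves Eq.~(\ref{pairs}).

\medskip
There is no further restriction on the signs or sizes of the tadpoles. Given any four multiples of 4, consider the even fluxes
\begin{equation}
\cW=\tfrac12(U_1-U_2)(\cN_0S+\cN_3T_3-4U_3)+\tfrac12(1+U_1U_2)(\cN_1T_1+\cN_2T_2-4U_3),
\label{converse}
\end{equation}
where a term is omitted if both of its $\cN_X$ vanish. Superpotentials of this product type are familiar from Refs.~\cite{KST,CFI,ACR}.

Here $P^a=0$ and no $Q^X$ depends on $U_3$. So the only non-trivial identity is $(U_1-U_2,\,1+U_1U_2)_3=0$, which holds. The tadpoles are the given $\cN_X$. There is a Minkowski vacuum wherever all four factors vanish, and this is possible in the upper half planes if each pair contains a positive entry.

Thus, {\it four multiples of 4 are the tadpoles of a supersymmetric Minkowski vacuum with even fluxes if and only if they split into two pairs, each of which is $(0,0)$ or contains a positive entry}.

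\section{Type IIB Flux Models}

\subsection{Models on $\mathbf{T^6}$}

Consider any supersymmetric Minkowski vacuum on $\mathbf{T^6}$ with supersymmetric factorizable D-branes, and choose $k$ as in Eq.~(\ref{pairs}). Since $O_i=O_j=0$, Eqs.~(\ref{tad}) and (\ref{branepair}) give
\begin{equation}
s\sum_\alpha N_\alpha\,\rho_\alpha\sin^2\theta^\alpha_k=-(\tau_i+\tau_j)\le0 .
\end{equation}
Hence $m^k_\alpha=0$ for every stack. All the intersection numbers $I_{\alpha\beta}=\prod_l(n^l_\alpha m^l_\beta-m^l_\alpha n^l_\beta)$ then vanish, including those with the orientifold images and the O3-planes. So {\it the spectrum is non-chiral for every choice of fluxes}. We have used neither flux quantization nor the Freed-Witten condition.

In our variables, the fluxes of Ref.~\cite{CLN} have $Q^a=\beta U_a-\bar\beta U_bU_c$ and $P^a=f-g(U_b+U_c-U_a)$. The constraint $f\bar\beta=g\beta$ imposed there is $(Q^1,P^2)_1+(P^1,Q^2)_1=0$. Equation~(\ref{B1}) requires each term to vanish, whereas $(Q^1,P^2)_1=-\bar\beta(f-gU_1)\ne0$. This is why those models could evade the above result.

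\subsection{Infinitely Many Pati-Salam Vacua on $\orb$}

On the orbifold, the O7-planes can absorb a small positive flux tadpole, while its partner is large and negative. Following Ref.~\cite{GW}, we take the fluxes to be even integers. We return to this choice in the next subsection.

Let
\begin{equation}
\varphi_1=U_1-U_2,\qquad \varphi_2=2U_1U_2+U_1+U_2+4 ,
\end{equation}
which satisfy $(\varphi_1,\varphi_1)_3=2$, $(\varphi_2,\varphi_2)_3=14$ and $(\varphi_1,\varphi_2)_3=0$. For each integer $\kappa\ge28$, we choose
\begin{equation}
\cW=\varphi_1\,(8T_3-2\kappa S-U_3)+\varphi_2\,(2T_1+2T_2-U_3).
\label{model}
\end{equation}
The fluxes are
\begin{equation*}
F=-2U_3(U_1U_2+U_1+2),\quad H=-2\kappa\varphi_1,\quad Q^1=Q^2=2\varphi_2,\quad Q^3=8\varphi_1,\quad P^a=0 ,
\end{equation*}
and they are all even. The Bianchi identities hold for the same reason as in Eq.~(\ref{converse}). The tadpoles are $\cN_X=\frac12(\varphi_1+\varphi_2,Q^X)_3$, namely
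\begin{equation}
(\cN_0,\cN_1,\cN_2,\cN_3)=(-2\kappa,\,14,\,14,\,8).
\end{equation}

The D-branes are given in Table~\ref{branes}. The stacks ${\sf a}$, ${\sf b}$ and ${\sf c}$ form the local model of Refs.~\cite{CIM,MS}. In Ref.~\cite{MS}, the large D3-brane charge of the stack ${\sf a}$ is cancelled by magnetized D9-branes, which bring in chiral exotic particles. Here it is cancelled by the fluxes.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c||c||c|c|c|c||c|}
\hline
Stack & $N$ & $(n^1,m^1)(n^2,m^2)(n^3,m^3)$ & $Nd_0$ & $Nd_1$ & $Nd_2$ & $Nd_3$ & Group\\
\hline\hline
${\sf a}$ & 8 & $(3,1)(3,-1)(1,0)$ & 72 & 0 & 0 & 8 & $U(4)_C$\\
${\sf b}$ & 2 & $(1,0)(0,1)(0,-1)$ & 0 & 2 & 0 & 0 & $SU(2)_L$\\
${\sf c}$ & 2 & $(0,1)(1,0)(0,-1)$ & 0 & 0 & 2 & 0 & $SU(2)_R$\\
${\sf h}$ & $2\kappa-56$ & $(1,0)(1,0)(1,0)$ & $2\kappa-56$ & 0 & 0 & 0 & $USp(2\kappa-56)$\\
\hline\hline
Fluxes & & & $-2\kappa$ & 14 & 14 & 8 & \\
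\hline
\end{tabular}
\caption{D-branes and RR charges of the series (\ref{model}), in the conventions of Ref.~\cite{MS}. Each column of charges adds up to 16.}
\label{branes}
\end{center}
\end{table}

Let us check the remaining conditions one by one.

\medskip
(1) {\it Supersymmetry.} The stack ${\sf a}$ requires $t_1=t_2\equiv t$, and the others impose no condition. We have $\cW=d\cW=0$ when the four factors in Eq.~(\ref{model}) vanish:
\begin{equation}
U_1=U_2=\frac{-1+i\sqrt7}{2},\qquad U_3=2(T_1+T_2),\qquad T_3=\frac{T_1+T_2+\kappa S}{4}.
\end{equation}
All the imaginary parts are positive for any $s,t>0$.

\medskip
(2) {\it Freed-Witten and K-theory conditions.} Only the stack ${\sf a}$ has a non-zero shift, $\delta=(0,3,-3,0)$. Equation~(\ref{FW}) holds because $\cW$ depends on $T_1$ and $T_2$ only through their sum. The K-theory conditions $\sum_\alpha N_\alpha\delta^\alpha_X\in4\mathbf{Z}$~\cite{MS} hold because $N_{\sf a}=8$.

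\medskip
(3) {\it Spectrum.} We have $I_{\sf ab}=3$ and $I_{\sf ac}=-3$. All the other intersection numbers between stacks vanish, as do $I_{\sf aa'}$ and the total intersection of ${\sf a}$ with the O-planes. The $U(1)$ in $U(4)_C$ becomes massive by absorbing $T_1-T_2$. So the gauge symmetry is
\begin{equation*}
SU(4)_C\times SU(2)_L\times SU(2)_R\times USp(2\kappa-56),
\end{equation*}
and the complete chiral spectrum is
\begin{equation}
3\times({\bf 4},{\bf 2},{\bf 1},{\bf 1})+3\times(\bar{\bf 4},{\bf 1},{\bf 2},{\bf 1}).
\end{equation}
The Higgs bidoublet comes from the ${\sf bc}$ sector, as in Refs.~\cite{CIM,MS}. The stack ${\sf h}$ can be placed at a fixed point away from all the D7-branes, so that no massless field is charged under both sectors.

\medskip
Different values of $\kappa$ give gauge groups of different rank. Thus we have {\it infinitely many inequivalent supersymmetric Minkowski vacua with exactly three Pati-Salam families}. For $\kappa=28$ there is no hidden sector.

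The gauge kinetic functions of Ref.~\cite{CLN} give
\begin{equation}
g_L^{-2}=g_R^{-2}=\frac t2,\qquad g_C^{-2}=9s+t_3=\frac t2+\Big(9+\frac\kappa4\Big)s .
\label{couplings}
\end{equation}
The couplings unify in the limit $s/t\to0$. Exact unification is possible with $\cW=\varphi_1(4T_3-2\kappa S-2U_3)$, which has $\cN=(-4\kappa,0,0,8)$ and leaves $t$ independent of $s$ and $t_3$. In that case 14 further D7-branes of each of the types ${\sf b}$ and ${\sf c}$ are needed, and they carry chiral exotic particles.

\subsection{Fluxes in Multiples of Eight}

Without twisted fluxes or exotic O3-planes, $F_3$ and $H_3$ on this orbifold must be multiples of eight~\cite{CU,MS}. T-duality suggests the same for $Q$ and $P$. The series (\ref{model}) does not obey this stricter rule, and neither does any alternative with a non-zero tadpole. More precisely, {\it let $\cN_X\in32\mathbf{Z}$, and let Eq.~(\ref{tad}) be solved by supersymmetric factorizable D-branes obeying Eq.~(\ref{FW}). Then a supersymmetric Minkowski vacuum has $\cN_X=0$ for all $X$}.

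Suppose otherwise. As $\tau\ge0$, there is an $X$ with $\cN_X\ge32$. By Eq.~(\ref{tad}), some stack has $d_X<0$.

Consider any stack with a negative charge. By Eq.~(\ref{branepair}), its other three charges are positive, so all its $n^i$ and $m^i$ are non-zero. Its shifts are $\delta_Z=-\big(\prod_in^im^i\big)/d_Z\neq0$ for $Z=0,1,2,3$. Equation~(\ref{FW}) then gives $P^a=0$ and $\sum_Z\delta_ZQ^Z=0$.

Step (2) of Section IV therefore applies. Let $Y$ be the partner of $X$ in its block of $G$. The two blocks are orthogonal, so $\delta_XQ^X+\delta_YQ^Y$ vanishes by itself. Pairing it with $F$, we obtain
\begin{equation}
\frac{\cN_X}{d_X}+\frac{\cN_Y}{d_Y}=0
\label{ratio}
\end{equation}
for every stack with a negative charge.

For the stack with $d_X<0$, this gives $\cN_Y>0$, and so $\cN_Y\ge32$. Now $d_X/\cN_X+d_Y/\cN_Y$ vanishes for the stacks with a negative charge, by Eq.~(\ref{ratio}), and is non-negative for all the others. Summing over the stacks with Eq.~(\ref{tad}), we find
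\begin{equation}
0\le\frac{16}{\cN_X}+\frac{16}{\cN_Y}-2\le-1 ,
\end{equation}
which is a contradiction.

\section{Discussion and Conclusions}

We have bounded the flux parameter spaces of the factorized toroidal orientifold with general $F$, $H$, $Q$ and $P$ fluxes. Every supersymmetric vacuum obeys the sharp inequality (\ref{main}). In Minkowski vacua the fluxes can therefore never relax all the tadpole conditions, as conjectured in Ref.~\cite{CHLN}. The expectation that fluxes act like D-branes~\cite{CFI,Pl} is correct for the total tension, but not for each charge. For D3- and D7-brane charges the precise statement is Eq.~(\ref{pairs}).

We have applied this to the question of Ref.~\cite{CLN}, whether flux tadpoles allow infinitely many three-family Minkowski vacua. For factorizable D-branes, the answer has three parts. On $\mathbf{T^6}$ there is no chiral model at all. On $\orb$ with even fluxes there are infinitely many, with no chiral exotic particles and no Freed-Witten anomaly. With fluxes in multiples of eight and no Freed-Witten anomaly, the fluxes cannot change the tadpole conditions.

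Like those of Refs.~\cite{CLN,CHLN}, our results concern the tree-level four-dimensional theory of the untwisted moduli. We have not included the primed fluxes of Ref.~\cite{ACFI} or exotic branes, and we do not claim a ten-dimensional construction of the series (\ref{model}). That series leaves $S$ and $T_1+T_2$ unfixed, and we have not addressed its fermion masses. By Eq.~(\ref{couplings}), only finitely many of its members have $s>1$ at given gauge couplings. It would be interesting to know whether twisted fluxes, or orientifolds with larger O7-plane charges, allow the same mechanism under the stricter quantization rule.

\begin{thebibliography}{99}

\bibitem{GKP} S.~B.~Giddings, S.~Kachru and J.~Polchinski, arXiv:hep-th/0105097.

\bibitem{KST} S.~Kachru, M.~B.~Schulz and S.~Trivedi, arXiv:hep-th/0201028.

\bibitem{CU} R.~Blumenhagen, D.~L\"ust and T.~R.~Taylor, arXiv:hep-th/0303016; J.~F.~G.~Cascales and A.~M.~Uranga, arXiv:hep-th/0303024.

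\bibitem{CFI} P.~G.~C\'amara, A.~Font and L.~E.~Ib\'a\~nez, arXiv:hep-th/0506066.

\bibitem{STW} J.~Shelton, W.~Taylor and B.~Wecht, arXiv:hep-th/0508133.

\bibitem{ACFI} G.~Aldazabal, P.~G.~C\'amara, A.~Font and L.~E.~Ib\'a\~nez, arXiv:hep-th/0602089.

\bibitem{CLN} C.-M.~Chen, T.~Li and D.~V.~Nanopoulos, ``Flux Parameter Spaces in Type II Vacua,'' preprint ACT-02-08, MIFP-08-11 (June 2008).

\bibitem{CLLN} C.-M.~Chen, T.~Li, Y.~Liu and D.~V.~Nanopoulos, arXiv:0711.2679.

\bibitem{CLN2} C.-M.~Chen, T.~Li and D.~V.~Nanopoulos, arXiv:0812.2089.

\bibitem{ACR} G.~Aldazabal, P.~G.~C\'amara and J.~A.~Rosabal, arXiv:0811.2900.

\bibitem{CHLN} C.-M.~Chen, S.~Hu, T.~Li and D.~V.~Nanopoulos, ``Type IIB Supersymmetric Flux Vacua,'' arXiv:1107.3465.

\bibitem{Pl} E.~Plauschinn, arXiv:2011.08227.

\bibitem{GW} A.~Guarino and G.~J.~Weatherill, arXiv:0811.2190.

\bibitem{AMNR} G.~Aldazabal, D.~Marqu\'es, C.~N\'u\~nez and J.~A.~Rosabal, arXiv:1101.5954.

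\bibitem{DGR} G.~Dibitetto, A.~Guarino and D.~Roest, arXiv:1104.3587.

\bibitem{CIM} D.~Cremades, L.~E.~Ib\'a\~nez and F.~Marchesano, arXiv:hep-th/0302105.

\bibitem{MS} F.~Marchesano and G.~Shiu, arXiv:hep-th/0409132.

\bibitem{LRR} D.~M.~Lombardo, F.~Riccioni and S.~Risoli, arXiv:1610.07975; arXiv:1704.08566.

\bibitem{VZ} G.~Villadoro and F.~Zwirner, arXiv:hep-th/0602120.

\end{thebibliography}

\end{document}
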